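# Hidden attractiveness of the SIRS process: limit theorems up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact process with temporary immunity (the SIRS process) on $\mathbb Z^d$ is not attractive. We show that when $\mu\ge(1+\sqrt{2d\lambda})^2$, its infected set has exactly the law of the infected set of an attractive system. For every immunity-loss rate $\mu\ge18$ and every $d$, we deduce that there is a unique critical infection rate and that the critical process dies out. For $d=1$ and $\mu\ge18$ we prove, throughout the survival phase, the law of large numbers and the functional central limit theorem for the edge, convergence of the process seen from the edge, and complete convergence. The last two come with exponential rates. We also obtain complete convergence up to the critical point in all dimensions.

## 1. Introduction

In the SIRS process $\xi_t\in\{\mathsf S,\mathsf I,\mathsf R\}^{\mathbb Z^d}$, a site with $n$ infected neighbours jumps
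$$\mathsf S\to\mathsf I\text{ at rate }\lambda n,\qquad \mathsf I\to\mathsf R\text{ at rate }1,\qquad \mathsf R\to\mathsf S\text{ at rate }\mu .$$
Let $I_t$ be the infected set and $\tau$ its extinction time. Let $\theta(\lambda,\mu)=P(\tau=\infty)$ when initially the origin is infected and all other sites are susceptible. Write $\lambda_{CP}$ for the critical value of the contact process, $\delta_{\mathsf S}$ for the point mass at the all-susceptible state, and $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$.

### Previous results

Durrett and Neuhauser [DN] and Andjel and Schinazi [AS] constructed nontrivial invariant measures. Sufficient conditions for survival and for extinction are due to van den Berg, Grimmett and Schinazi [BGS], and recently to Heeszel and Wascher [HW].

The strongest limit theorems are those of Mountford, Santos, Terra and Vares [MSTV]. For $d=1$, $\lambda>\lambda_{CP}$, and $\mu$ above a non-explicit threshold depending on $\lambda$, they prove:

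- survival;
- a law of large numbers and a functional central limit theorem for the right edge;
- convergence of the process seen from the edge;
- complete convergence.

Their argument is perturbative. It needs a strictly smaller auxiliary process to survive, does not reach the boundary of the survival phase, and gives no rates of convergence.

As [MSTV] note, monotonicity of $\theta$ is not known. To my knowledge, uniqueness of the critical value was not known for any $\mu\in(0,\infty)$, and no complete convergence theorem in the survival phase was known for $d\ge2$.

### New results

Put
$$\mathcal A=\{(\lambda,\mu):\ \lambda>0,\ \mu\ge(1+\sqrt{2d\lambda})^2\}.$$
Call $(\lambda,\mu)$ **good** if there is $\lambda_0\le\lambda$ with $(\lambda_0,\mu)\in\mathcal A$ and $\theta(\lambda_0,\mu)>0$.

**Theorem 1.** Let $d\ge1$.

(a) Let $(\lambda_0,\mu_0)\in\mathcal A$, $\lambda\ge\lambda_0$ and $\mu\ge\mu_0$. Let $\xi_0'\le\xi_0$ in the order $\mathsf R<\mathsf S<\mathsf I$. Then the $(\lambda_0,\mu_0)$-process from $\xi'_0$ and the $(\lambda,\mu)$-process from $\xi_0$ can be coupled so that $I'_t\subset I_t$ for all $t$.

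(b) For each $\mu\ge18$ there is $\lambda_c(\mu)\in[\lambda_{CP},\infty)$ such that, for all $\lambda>0$,
$$\theta(\lambda,\mu)>0\iff\lambda>\lambda_c(\mu)\iff(\lambda,\mu)\text{ is good}.$$

(c) If $\lambda>\lambda_{CP}$ and $\mu>\dfrac{\lambda}{\lambda_{CP}}+\dfrac{2d\lambda^2}{\lambda-\lambda_{CP}}$, then $(\lambda,\mu)\in\mathcal A$ and $\theta(\lambda,\mu)>0$. In particular $(\lambda,\mu)$ is good.

For $d=1$, let $\mathcal X^e$ be the set of configurations with infinitely many infected sites, the rightmost of which is $0$. Put $r_t=\max I_t$ and $\Xi_t=\xi_t(r_t+\cdot)$. Let $\|\cdot\|_r$ be the total variation norm of the marginal on $\Lambda_r$.

**Theorem 2.** Let $d=1$ and let $(\lambda,\mu)$ be good. For $\mu\ge18$ this means only that $\theta(\lambda,\mu)>0$. There are $v,\sigma,c,C\in(0,\infty)$ such that the following hold.

(a) For every $\xi_0\in\mathcal X^e$, $r_t/t\to v$ almost surely, and $(n^{-1/2}(r_{nt}-vnt))_{t\ge0}\Rightarrow(\sigma B_t)_{t\ge 0}$ in the Skorokhod topology, where $B$ is standard Brownian motion.

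(b) The process $\Xi$ has a unique invariant law $\nu^e$ on $\mathcal X^e$, and
$$\sup_{\xi_0\in\mathcal X^e}\|\mathrm{Law}(\Xi_t)-\nu^e\|_{ct}\le Ce^{-ct}.$$

(c) There is a translation-invariant invariant law $\nu\ne\delta_{\mathsf S}$ such that, from every initial configuration,
$$\mathrm{Law}(\xi_t)\Rightarrow P(\tau<\infty)\,\delta_{\mathsf S}+P(\tau=\infty)\,\nu. \tag{1}$$
If $I_0$ is finite, the two sides differ by at most $C(\xi_0)e^{-ct}$ in $\|\cdot\|_{ct}$.

**Theorem 3.** Let $d\ge1$, $(\lambda,\mu)\in\mathcal A$ and $\theta(\lambda,\mu)>0$. Then (1) holds from every initial configuration, for a translation-invariant invariant law $\nu\neq\delta_{\mathsf S}$.

Theorems 1(c) and 2 recover the results of [MSTV] listed above, with an explicit threshold. By Theorem 1(b), for $\mu\ge18$ they hold in the entire survival phase. Parameters with $\mu<18$ that are not good remain open.

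### Method and credits

The new idea is to write $\mathsf S$ as a mixture of two hidden states, one of which behaves like $\mathsf R$. This is an intertwining in the sense of Rogers and Pitman [RP]. The hidden process resembles the auxiliary processes of [AS, MSTV] and the models of Broman [Br] and Remenik [Re], but it gives an identity in law rather than a bound.

Section 3 adapts the argument of Bezuidenhout and Grimmett [BG], following [L99, §I.2]. Lemma 6 is analogous to a result of Steif and Warfheimer [SW]. The shielding idea in Lemma 9 comes from [MSTV]. The treatment of the edge uses ideas of Galves and Presutti [GP] and Kuczek [K], and Gordin's martingale approximation.

Constants $c,C$ depend only on $d$ and the rates, and may change from line to line.

## 2. The hidden attractive process

Fix $\lambda\ge\lambda_0>0$, $\mu\ge\mu_0$ and $p\in(0,1)$ with
$$\mu_0\ge\frac1{1-p}+\frac{2d\lambda_0}{p}. \tag{2}$$
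The minimum over $p$ of the right side is $(1+\sqrt{2d\lambda_0})^2$. So such a $p$ exists exactly when $(\lambda_0,\mu_0)\in\mathcal A$.

The **refined process** $X$ has states $\mathsf R,\mathsf S_0,\mathsf S_1,\mathsf I$. Each site $x$ carries the following independent Poisson processes of marks, with one arrow process of each kind for each neighbour $y$. A mark at $x$ changes only $x$, and has only the effects listed.

| mark | rate | effect on $x$ |
|---|---|---|
| recovery | $1$ | $\mathsf I\to\mathsf R$ and $\mathsf S_1\to\mathsf S_0$ |
| closing | $(1-p)(\mu_0-2d\lambda_0/p)-1$ | $\mathsf S_1\to\mathsf S_0$ |
| opening | $p\mu_0$ | $\mathsf R,\mathsf S_0\to\mathsf S_1$ |
| plain arrow from $y$ | $\lambda_0$ | $\mathsf S_1\to\mathsf I$ if $y$ is infected |
| closing arrow from $y$ | $\lambda_0(1-p)/p$ | $\mathsf S_1\to\mathsf I$ if $y$ is infected, and $\mathsf S_1\to\mathsf S_0$ if not |
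| waning | $(1-p)\mu$ | $\mathsf R\to\mathsf S_0$ |
| extra waning | $p(\mu-\mu_0)$ | $\mathsf R\to\mathsf S_1$ |
| extra arrow from $y$ | $\lambda-\lambda_0$ | $\mathsf S_0,\mathsf S_1\to\mathsf I$ if $y$ is infected |

The closing rate is nonnegative by (2).

Let $\pi$ be the map that forgets the subscript of $\mathsf S$. Let $K(\xi,\cdot)$ be the law obtained from $\xi$ by replacing each $\mathsf S$ independently with a sample from $\gamma=p\delta_{\mathsf S_1}+(1-p)\delta_{\mathsf S_0}$.

**Lemma 4.** If $X_0\sim K(\xi_0,\cdot)$, then $(\pi X_t)_{t\ge0}$ is the $(\lambda,\mu)$ SIRS process started from $\xi_0$.

*Proof.* Let $Q_n$ be the generator matrix of a site with $n$ infected neighbours. Its rates out of the two susceptible states are
$$\mathsf S_0\to\mathsf S_1:\ p\mu_0,\qquad \mathsf S_1\to\mathsf S_0:\ (1-p)(\mu_0-n\lambda_0/p),$$
$$\mathsf S_0\to\mathsf I:\ n(\lambda-\lambda_0),\qquad \mathsf S_1\to\mathsf I:\ n\lambda_0/p+n(\lambda-\lambda_0).$$
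Hence $\gamma Q_n$ gives mass $n\lambda$ to $\mathsf I$ and mass $0$ to $\mathsf R$. To $\mathsf S_0$ it gives mass
$$p(1-p)(\mu_0-n\lambda_0/p)-(1-p)\big(p\mu_0+n(\lambda-\lambda_0)\big)=-(1-p)n\lambda .$$
Its total mass is zero. This proves the first of the following identities, and the other two are immediate:
$$\gamma Q_n=n\lambda(\delta_{\mathsf I}-\gamma),\qquad \delta_{\mathsf I}Q_n=\delta_{\mathsf R}-\delta_{\mathsf I},\qquad \delta_{\mathsf R}Q_n=\mu(\gamma-\delta_{\mathsf R}). \tag{3}$$

Work first in a finite box, with outside sites held uninfected. Under the product measure $K(\xi,\cdot)$ the infected set is deterministic. So (3) gives $K\mathcal L^X=\mathcal L^\xi K$ for the generators, and hence $KP^X_t=P^\xi_tK$.

Since $K(\xi,\cdot)$ is carried by $\pi^{-1}(\xi)$, induction on $k$ gives, for $0=t_0<\dots<t_k$ and $\xi^0=\xi_0$,
$$P(\pi X_{t_1}=\xi^1,\dots,\pi X_{t_k}=\xi^k,\ X_{t_k}\in\cdot)=\prod_{i=1}^kP^\xi_{t_i-t_{i-1}}(\xi^{i-1},\xi^i)\ K(\xi^k,\cdot).$$
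Both systems have bounded finite-range rates, so we may let the box increase to $\mathbb Z^d$. ∎

### The core

Define levels by $h(\mathsf R)=h(\mathsf S_0)=0$, $h(\mathsf S_1)=1$ and $h(\mathsf I)=2$. The first five kinds of mark act on levels as follows.

- A recovery mark sets the level to $0$.
- A closing mark sends $1\to0$, and an opening mark sends $0\to1$.
- A plain or closing arrow sends $1\to2$ if its source has level $2$. Otherwise a closing arrow sends $1\to0$.

The **core** $Y_t\in\{0,1,2\}^{\mathbb Z^d}$ is the process driven by these marks alone. Its infected set is $\eta_t=\{x:Y_t(x)=2\}$, with extinction time $\tau_Y$.

Each of these maps is order preserving, so the core is attractive. The remaining three kinds of mark never lower a level. Therefore
$$Y_s\le h(X_s)\quad\Longrightarrow\quad Y_t\le h(X_t)\ \text{ for all }t\ge s. \tag{4}$$
If $(\lambda,\mu)=(\lambda_0,\mu_0)$, then $h(X)$ is itself a core process.

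*Proof of Theorem 1(a).* Sample $X_0'\sim K(\xi_0',\cdot)$ and $X_0\sim K(\xi_0,\cdot)$ using the same subscripts. Then $Y_0:=h(X_0')\le h(X_0)$. By Lemma 4 applied with parameters $(\lambda_0,\mu_0)$, the process $(\eta_t)$ has the law of $(I_t')$. Now use (4). ∎

**Lemma 5.** If (2) holds and $(1-p)\lambda_0>\lambda_{CP}$, then $\theta(\lambda_0,\mu_0)>0$.

*Proof.* Add jumps $2\to1$ at rate $p/(1-p)$ to the core. This can only lower it. With $\bar\gamma=p\delta_1+(1-p)\delta_0$, the new single-site generator satisfies
$$\bar\gamma Q_n=n\lambda_0(\delta_2-\bar\gamma),\qquad \delta_2Q_n=(1-p)^{-1}(\bar\gamma-\delta_2).$$
Start the uninfected sites independently from $\bar\gamma$. As in Lemma 4, the infected set is then a contact process with infection rate $\lambda_0$ and recovery rate $(1-p)^{-1}$. This process is supercritical. ∎

### Gates and paths

Give each site a gate $g_t(x)\in\{0,1\}$. Opening marks set it to $1$. Recovery marks, closing marks and closing arrows at $x$ set it to $0$. A plain or closing arrow at $(x,t)$ is *passable* if $g_{t-}(x)=1$. A *path* moves up time lines without meeting recovery marks, and along passable arrows. Inspecting the five maps gives:

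**(G)** Suppose $Y_0=2$ on $A$ and $Y_0=g_0$ off $A$. Then $\eta_t$ is the set of sites reached at time $t$ by paths from $A\times\{0\}$, and $Y_t=g_t$ off $\eta_t$.

The **closed start** from $A$ has level $2$ on $A$ and $0$ elsewhere. Write $\eta^A_t$ for its infected set. Taking $g_0\equiv0$ in (G) gives
$$\eta^A_t=\bigcup_{x\in A}\eta^{x}_t. \tag{5}$$
The core *restricted to* $\Lambda$ uses only the marks at sites of $\Lambda$, and holds all other sites at level $0$. It increases with $\Lambda$.

Let $T_y$ be the first time at which $y$ is reached from $(0,0)$ by a chain of arrows of any kind, ignoring gates and recoveries. Counting chains shows that, for some $V<\infty$,
$$P(T_y\le t\text{ for some }y\notin\Lambda_{Vt})\le Ce^{-ct}. \tag{6}$$
Call $y\ne0$ **late** if it has no opening mark in $(0,T_y]$. By (6), $P(y\text{ late})\le Ce^{-c|y|}$. Also $P(y\text{ late},\,T_y>t)\le e^{-p\mu_0t}$. Taking the geometric mean of these bounds,
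$$\sum_{y\neq0}P(y\text{ late},\ T_y>t)\le Ce^{-ct}\qquad(t\ge0). \tag{7}$$

**Lemma 6.** If $\theta_0:=\theta(\lambda_0,\mu_0)>0$, then $\eta^0$ survives with positive probability.

*Proof.* By attractiveness, the core with $0$ infected and all other sites at level $1$ survives with probability at least $\theta_0$. By (7), choose $m$ so that with probability at least $1-\theta_0/2$ no site outside $\Lambda_m$ is late.

On that event, the paths from $(0,0)$ do not depend on the initial gates outside $\Lambda_m$. So the core with $0$ infected, level $1$ on the rest of $\Lambda_m$, and level $0$ elsewhere survives with probability at least $\theta_0/2$. With positive probability, the closed start from $\{0\}$ is above this state at time $1$. ∎

## 3. Block construction and proof of Theorem 1

Given $n$, a **seed** with centre $z$ is a fully infected cube $z+\Lambda_n$. Let $E=\{0,\pm e_1,\dots,\pm e_d\}$.

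**Lemma 7.** Suppose $\theta_0>0$. For each $\varepsilon>0$ there are integers $n\le L$ and a time $U>0$ with the following property. For all $z\in\Lambda_L$ and $e\in E$, with probability greater than $1-\varepsilon$, the core restricted to $\Lambda_{4L}$ with closed start $z+\Lambda_n$ has at time $U$ a seed centred in $Le+\Lambda_L$.

*Proof.* We use Harris's inequality [L85, Theorem II.2.14 and Corollary II.2.21]. It says that an attractive finite Markov chain which jumps only between comparable states, started from a fixed state, has positively associated finite-dimensional distributions. It applies to the restricted core. By Riemann sums it extends to time integrals of increasing functions.

*Step 1: constants.* Fix a small $\delta>0$. By Lemma 6, (5) and ergodicity under spatial shifts, choose $n$ with $P(\eta^{\Lambda_n}\text{ dies})<\delta^2$.

Let $\rho>0$ be the probability that the closed start from $\{0\}$, restricted to $\Lambda_n$, infects all of $\Lambda_n$ at time $1$. Choose $k$ with $(1-\rho)^k<\delta$, and put $M=k(4n+1)^d$. Any $M$ sites include $k$ sites whose translates of $\Lambda_n$ are disjoint. So, given $M$ infected sites, with probability at least $1-\delta$ one of them is the centre of a seed one time unit later.

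Let $\eta^{(L)}$ be the infected set of the closed start from $\Lambda_n$ restricted to $\Lambda_L$. Put
$$H_t=|\eta^{(L)}_t|,\qquad N_t=\int_0^t|\eta^{(L)}_s\setminus\Lambda_{L-1}|\,ds .$$

*Step 2: for every $m$,*
$$\limsup_{L,t\to\infty}P(H_t+N_t\le m)<\delta^2,\qquad \limsup_{t\to\infty}P(|\eta_t^{\Lambda_n}|\le m)<\delta^2. \tag{8}$$
Let $\mathcal F_{L,t}$ be generated by the marks in $\Lambda_L\times[0,t]$, and let $\beta=2d\lambda_0/p$. Arrows leaving $\Lambda_L$ are marks at outside sites. So, given $\mathcal F_{L,t}$, with probability at least $e^{-\beta N_t}$ no core arrow leaves $\Lambda_L$ from an infected site before time $t$. In that case $\eta_t^{\Lambda_n}=\eta^{(L)}_t$.

With probability $(1+\beta)^{-H_t}$, each of these infected sites then recovers before emitting a core arrow. Thus $P(\eta^{\Lambda_n}\text{ dies}\mid\mathcal F_{L,t})\ge e^{-\beta m}$ on $\{H_t+N_t\le m\}$.

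As $L,t\to\infty$, this conditional probability converges in $L^2$ to the indicator of extinction. The first bound in (8) follows. The second is proved in the same way, conditioning on all marks up to time $t$.

*Step 3: choice of $L$ and $T$.* Put $M_1=2^dM$ and $M_2=d2^dkM$. By (8), choose $T_0$ such that $P(|\eta^{\Lambda_n}_t|\le M_1)<\delta$ for all $t\ge T_0$.

The function $f_L(t)=P(H_t\le M_1)$ is continuous and tends to $1$ as $t\to\infty$. As $L\to\infty$, it converges locally uniformly to $P(|\eta^{\Lambda_n}_t|\le M_1)$. So for large $L$,
$$T=\inf\{t\ge T_0:f_L(t)=\delta\}$$
is finite, $f_L\le\delta$ on $[T_0,T]$, and $T\to\infty$ with $L$.

By Harris's inequality and (8), for large $L$,
$$\delta\,P(N_T\le M_2)\le P(H_T+N_T\le M_1+M_2)<\delta^2 .$$
Fix such an $L\ge n$ with $T\ge2T_0+1$.

The box $\Lambda_L$ is covered by $2^d$ symmetric images of $[0,L]^d$. Its boundary is covered by $d2^d$ symmetric images of $G=\{L\}\times[0,L]^{d-1}$. Put $\delta'=\delta^{1/(d2^d)}$. Harris's inequality gives, for $s\in[T_0,T]$,
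$$P\big(|\eta_s^{(L)}\cap[0,L]^d|\le M\big)\le\delta',\qquad P\Big(\int_0^T|\eta^{(L)}_u\cap G|\,du\le kM\Big)\le\delta' . \tag{9}$$

*Step 4: seeds.* Consider the closed start from $\Lambda_n$ restricted to $\Lambda_{2L}$. Its infected set contains $\eta^{(L)}$, so it also satisfies (9). We claim that each of the following events has probability at least $1-3\delta'$.

- **(V)** For a given $s\in[(T+1)/2,T+1]$, there is a seed centred in $[0,L]^d$ at time $s$.
- **(H)** There is a seed centred in $G$ at some time in $[0,T+1]$.

For (V), apply (9) at time $s-1$ and then Step 1.

For (H), suppose the integral in (9) exceeds $kM$. Then either $G$ contains more than $M$ infected sites at some time up to $T$, or $G$ contains an infected site for a set of times in $[0,T]$ of measure greater than $k$.

For the first case, apply Step 1 at the first such time. For the second, let $s_1$ be the first time that $G$ contains an infected site, and $s_{i+1}$ the first such time at or after $s_i+1$. In the second case $s_k\le T$. Given the past, each $s_i$ yields a seed centred in $G$ at time $s_i+1$ with probability at least $\rho$. So each case adds at most $\delta$ to the failure probability.

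*Step 5: steering.* Put $U=2(T+1)$. By symmetry it suffices to treat $e=e_1$ and $e=0$.

For $e=e_1$, apply a reflected version of (H) from the seed at $z$, choosing signs so that coordinates $2,\dots,d$ move in the direction of $0$. At a stopping time $s\le T+1$ we get a seed centred in $Le_1+\Lambda_L$. Then apply (V) twice, each time with duration $(U-s)/2$ and with every coordinate moving in the direction of $Le_1$. The centres stay in $Le_1+\Lambda_L$.

For $e=0$, use two such (V) steps of duration $T+1$, directed towards $0$.

All these steps take place in $\Lambda_{4L}$. By attractiveness and the strong Markov property, the total failure probability is at most $9\delta'$. This is less than $\varepsilon$ for small $\delta$. ∎

### Comparison with oriented percolation

Open the sites of $\mathbb Z^d\times\mathbb N$ independently with a fixed supercritical probability $q<1$. Put $W_0=\{0\}$ and
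$$W_{k+1}=\{j\in W_k+E:(j,k+1)\text{ is open}\}.$$
We use three standard estimates; see [HS, §4.2].

- $P(W_k\ne\emptyset,\ W\text{ dies})\le Ce^{-ck}$.
- The process started from a set $A$ dies with probability at most $e^{-c|A|}$.
- For $j\in\Lambda_{ck}$, the probability that $W$ survives and differs at $(j,k)$ from the process started from $\mathbb Z^d$ is at most $Ce^{-ck}$.

By time reversal and the second estimate, the process started from $\mathbb Z^d$ misses a set $J$ at time $k$ with probability at most $e^{-c|J|}$. Therefore
$$P(W_k\ne\emptyset,\ W_k\cap J=\emptyset)\le Ce^{-ck}+Ce^{-c|J|}\qquad(J\subset\Lambda_{ck}). \tag{10}$$

By [LSS], there is $\varepsilon>0$ such that every $10$-dependent $\{0,1\}$-valued field on $\mathbb Z^d$ with marginals at least $1-\varepsilon$ dominates the Bernoulli($q$) field. Apply Lemma 7 with this $\varepsilon$.

Define an **attempt** as follows. Run $\eta^0$. If $\eta^0_1\not\supset\Lambda_n$, the attempt fails at time $F=1$. Otherwise we construct $W$ so that
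$$j\in W_k\ \Longrightarrow\ \eta^0_{1+kU}\text{ contains a seed centred in }Lj+\Lambda_L. \tag{11}$$

Suppose this has been done up to step $k$. For each $j\in W_k+E$, choose $j'\in W_k$ with $j-j'\in E$, and a seed centred in $Lj'+\Lambda_L$. Call $j$ successful if the corresponding translate of the event in Lemma 7 occurs. Call all other $j$ successful.

Given the past, these events are $10$-dependent and have probability greater than $1-\varepsilon$. Using independent auxiliary randomness, we may therefore choose row $k+1$ of the percolation inside the successful set. This gives (11).

The attempt fails at $F=1+kU$ if $W$ dies at step $k$, and $F=\infty$ if $W$ survives. Then $F$ is a stopping time for a filtration in which future marks are independent of the past. Moreover $\eta^0$ survives on $\{F=\infty\}$, and
$$P(F=\infty)>0,\qquad P(t<F<\infty)\le Ce^{-ct}. \tag{12}$$

*Proof of Theorem 1(b).* Let $\mu_0=\mu\ge18$. Put
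$$p=\frac{\mu-1}{2\mu},\qquad \lambda_1=\frac{(\mu-1)^2}{4d(\mu+1)}.$$
Then (2) holds with equality for $\lambda_0=\lambda_1$, and
$$2d(1-p)\lambda_1=\frac{(\mu-1)^2}{4\mu}\ge\frac{289}{72}>4 .$$
The Holley–Liggett bound gives $\lambda_{CP}\le2/d$ [L85, Chapter VI]. So $\theta(\lambda_1,\mu)>0$ by Lemma 5.

By Theorem 1(a), $\theta(\cdot,\mu)$ is nondecreasing on $(0,\lambda_1]$ and positive on $[\lambda_1,\infty)$. So $\{\lambda:\theta(\lambda,\mu)>0\}$ is a half-line. Its endpoint $\lambda_c$ is at least $\lambda_{CP}$, because $I_t$ is dominated by a contact process with rate $\lambda$. Every point of the half-line is good, with $\lambda_0=\min(\lambda,\lambda_1)$. Conversely, good parameters have $\theta>0$ by Theorem 1(a).

Suppose that $\theta(\lambda_c,\mu)>0$, and apply Lemma 7 with $\lambda_0=\lambda_c$. Its conclusion consists of finitely many strict inequalities for a finite Markov chain. They persist, as does (2), when $\lambda_0$ is slightly decreased. The construction of an attempt uses only these inequalities. So $\eta^0$ survives with positive probability for some $\lambda_0<\lambda_c$. Attractiveness then gives $\theta(\lambda_0,\mu)>0$, a contradiction. ∎

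*Proof of Theorem 1(c).* Apply Lemma 5 with $(\lambda_0,\mu_0)=(\lambda,\mu)$ and $p$ slightly smaller than $1-\lambda_{CP}/\lambda$. ∎

## 4. Growth of the core

We will use the following **restart principle** three times. Suppose trials are made in succession, each beginning when the previous one fails, and possibly stopping after a failure. Suppose that, given the past, each trial has a failure time $F$ with a fixed law satisfying (12). Then the number of trials has finite mean. Also, the total time $\Sigma$ spent in failed trials has an exponential tail, because $E[e^{\alpha F};F<\infty]<1$ for small $\alpha>0$.

**Proposition 8.** Suppose $\theta_0>0$. There is $a>0$ such that, for every $Y_0$ with $\eta_0=\{0\}$ and every $D\subset\Lambda_{2at}$,
$$P(t<\tau_Y<\infty)\le Ce^{-ct},\qquad P(\tau_Y=\infty,\ \eta_t\cap D=\emptyset)\le Ce^{-ct}+Ce^{-c|D|}. \tag{13}$$
For arbitrary $Y_0$ and finite $D$,
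$$\limsup_{t\to\infty}P(\tau_Y>t,\ \eta_t\cap D=\emptyset)\le Ce^{-c|D|}. \tag{14}$$

*Proof.* We first show that a single attempt satisfies, for some $a'>0$,
$$P(F=\infty,\ \eta^0_t\cap D=\emptyset)\le Ce^{-ct}+Ce^{-c|D|}\qquad(D\subset\Lambda_{a't}). \tag{15}$$
We may assume $t$ is large. Take $t'=1+kU$ with $t-t'\in[1,U+1)$. Choose $D'\subset D$ with $|D'|\ge c|D|$ and mutual sup-norm distances greater than $4L$. For $y\in D'$ choose $j(y)$ with $y\in Lj(y)+\Lambda_L$. These indices are distinct.

Call $y$ *easy* if the core restricted to $y+\Lambda_{2L}$ infects $y$ at time $t$, from the closed start at time $t'$ of any single site of that box. These events are independent of each other and of $W_k$. Their probabilities are bounded below: it suffices that all gates in the box open, that plain arrows then follow a walk through the whole box ending at $y$, and that no other marks occur in the box.

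By (11), if $y$ is easy and $j(y)\in W_k$, then $y\in\eta^0_t$. Apply (10) to $J=\{j(y):y\text{ easy}\}$ and average over $J$. This proves (15).

Now make successive attempts, each from a currently infected site of $Y$, until one succeeds or $Y$ is extinct. The infected set of each attempt stays inside $\eta$. On $\{\tau_Y<\infty\}$ we have $\tau_Y\le\Sigma$, which gives the first bound in (13).

On $\{\tau_Y=\infty\}$, an attempt from some point $(x,\Sigma)$ succeeds. Suppose $\eta_0=\{0\}$ and fix a small $\epsilon>0$. By (6), we have $\Sigma\le\epsilon t$ and $x\in\Lambda_{V\epsilon t}$, except with probability $Ce^{-ct}$. For $\epsilon$ and $a$ small, this implies $D-x\subset\Lambda_{a'(t-\Sigma)}$. Summing (15) over the attempts, whose number has finite mean, gives the second bound in (13).

For arbitrary $Y_0$ and fixed $D$, (15) applies to each attempt once $t$ is large enough. Dominated convergence gives (14). ∎

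For $d=1$, apply (13) to $D=[at,2at]\cap\mathbb Z$ and to its reflection. Whenever $\eta_0=\{0\}$, we get
$$P\big(\tau_Y=\infty,\ \Lambda_{at}\not\subset[\min\eta_t,\max\eta_t]\big)\le Ce^{-ct}. \tag{16}$$
More precisely, this bounds the probability that $\tau_Y=\infty$ and either $\min\eta_t>-at$ or $\max\eta_t<at$.

## 5. Complete convergence in one dimension

In Sections 5 and 6, $d=1$ and $(\lambda,\mu)$ is good. Take $\mu_0=\mu$ and $\lambda_0$ as in the definition of good, so that $\theta_0>0$. The refined process need not be attractive, but (4) holds.

**Lemma 9 (shielding).** Let $X$, $X'$ and $Y$ use the same marks. Suppose that $|\eta_s|=1$, $Y_s\le h(X_s)$ and $Y_s\le h(X_s')$. Then $X_t=X_t'$ on $[\min\eta_t,\max\eta_t]$ for all $t\ge s$ with $\eta_t\neq\emptyset$.

*Proof.* By (4), the endpoints of the interval are always infected in both processes. A mark in the interior sees the same neighbourhood in both, so it preserves agreement. The interval grows only by the addition of one new endpoint. Now induct over the marks. ∎

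*Proof of Theorem 2(c).* Let $X_0\sim K(\xi_0,\cdot)$.

*Step 1: finding a surviving core.* Run the closed-start core from an infected site of $X$. Whenever it dies, restart it from a currently infected site of $X$, if there is one. By Lemma 6 and (13), the restart principle applies. So $P(u<\tau<\infty)\le Ce^{-cu}$, and on $\{\tau=\infty\}$ one of these cores survives.

For $y\in I_u$, let $Y^y$ be the core started at time $u$ with $y$ infected and with levels $\min(h(X_u),1)$ elsewhere. Let $E_u$ be the event that $Y^y$ survives for some $y\in I_u\cap\Lambda_{2Vu}$.

Suppose the surviving core has started by time $u$, and its infected set at time $u$ lies in $\Lambda_{2Vu}$. By (4), its gates at time $u$ are at most $\min(h(X_u),1)$. Then (G) shows that $E_u$ occurs. Together with (6), this gives
$$b(u):=P(\tau>u,\ E_u^c)\to0 .$$
If $I_0$ is finite, the same argument gives $b(u)\le C(\xi_0)e^{-cu}$.

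*Step 2: coupling.* Let $Z^u$ be the refined process started at time $u$ with all sites infected. It is independent of $\{\tau>u\}$. Let $m_s$ be the law at time $s$ of the SIRS process started with all sites infected.

Put $\epsilon=\min(1/2,a/(8V))$ and let $u\le\epsilon t$. For $y\in\Lambda_{2Vu}$ we have $\Lambda_{at/4}\subset y+\Lambda_{a(t-u)}$. Apply (16) and Lemma 9 to each $Y^y$. On $E_u$ we get $X_t=Z^u_t$ on $\Lambda_{at/4}$, except with probability $Ce^{-ct}$.

On $\{\tau\le u\}$, all of $\Lambda_{at/4}$ is susceptible at time $t$, except with probability $Ce^{-ct}$. Therefore
$$\big\|\mathrm{Law}(\xi_t)-P(\tau<\infty)\delta_{\mathsf S}-P(\tau=\infty)m_{t-u}\big\|_{at/4}\le C\big(b(u)+e^{-cu}\big). \tag{17}$$

*Step 3: the limit.* Apply (17) to the single-site start, for which $P(\tau=\infty)>0$. Take $t=s/(1-\epsilon)$, and compare $u=\epsilon t$ with $u=\epsilon t-w$, where $w\in[0,1]$. This gives
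$$\|m_s-m_{s+w}\|_{as/4}\le Ce^{-cs}.$$
So $m_s$ has a weak limit $\nu$, and $\|m_s-\nu\|_{as/4}\le Ce^{-cs}$. The limit is translation invariant, and it is invariant by the Feller property.

Taking $u=\epsilon t$ in (17) now proves (1) and the stated rate. Finally, by (4), Lemma 6 and (14), the process from a single infected site satisfies $\liminf_tP(I_t\cap D\neq\emptyset)>0$ for large finite $D$. So $\nu\ne\delta_{\mathsf S}$. ∎

## 6. The edge

Let $\zeta$ be the minimum of the extinction time of $\eta^0$ and $\inf\{T_y:y\ge1\text{ is late}\}$. This is a stopping time.

**Lemma 10.** We have $P(\zeta=\infty)>0$ and $P(t<\zeta<\infty)\le Ce^{-ct}$.

Moreover, consider two refined processes that use the same marks and initially have their rightmost infected site at $0$. For $t<\zeta$ they agree at every $x\ge\min\eta^0_t$, except possibly at sites $x\ge1$ with no opening mark in $(0,t]$. Those sites are uninfected in both. In particular, the two right edges coincide.

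*Proof.* The tail bound follows from (7) and (13).

For positivity, consider the marks after time $1$, shifted back to time $0$. By Lemma 6 and (7), for large $m$ there is positive probability that, for these marks, $\eta^0$ survives and no $y>m$ is late. Independently, require that during $[0,1]$ there is no recovery at $0$, no arrow from $0$ to $1$, and an opening mark at each of $1,\dots,m$. Together these events imply $\zeta=\infty$.

For the coupling, note that a site $x\ge1$ is uninfected in both processes before $T_x$. Before time $\zeta$, it is therefore uninfected until its first opening mark, which puts it in state $\mathsf S_1$ in both. An update depends on the neighbours only through whether they are infected. The site $\min\eta_t^0$ is infected in both processes. The induction of Lemma 9 now applies. It involves only finitely many marks, since $T_x>t$ for all large $x$. ∎

### The moving frame

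Let $\mathcal X=\pi^{-1}(\mathcal X^e)$. Take marks on $\mathbb Z\times\mathbb R$, and let $\mathcal G_t$ be generated by the marks up to time $t$.

For $s\in\mathbb R$ and $\omega\in\mathcal X$, define the **edge process from $(s,\omega)$** as follows. Start from $\omega$ at time $s$, and apply a mark at $(x,t)$ to the site $r_{t-}+x$, where $r$ is the current right edge.

The edge moves only at marks with $x\in\{0,1\}$, so the process can be constructed successively between these marks. At each of these stopping times, the future marks are translated by an amount determined by the past. The translated marks are therefore again a Poisson system with the same rates, and we obtain a version of the refined process.

Fix $\omega_*\in\mathcal X$. Let $\zeta_s$ be the variable $\zeta$ computed from the translated marks of the edge process from $(s,\omega_*)$. By Lemma 10, any $\omega\in\mathcal X$ run with these translated marks has the same edge before time $s+\zeta_s$. Until then, it therefore coincides with the edge process from $(s,\omega)$.

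Call an integer $s$ a **break time** if $\zeta_s=\infty$. After a break time $s$, all edge processes started at or before $s$ have the same edge increments. The restart principle, with trial lengths $\lceil\zeta_s\rceil$, gives
$$P(\text{no break time in }[0,t])\le Ce^{-ct}. \tag{18}$$

*Proof of Theorem 2(b).* Use (18), and then (6), (16) and a union bound over $s$. Except with probability $Ce^{-ct}$, there is a break time $s\in[0,t/2]$ whose translated marks satisfy the following, with $u=t-s$:

- $\min\eta_u^0\le-au$ and $\max\eta^0_u\ge au$;
- $T_y>u$ for all $y\notin\Lambda_{Vu}$;
- every $y\in[1,(V+a)u]$ has an opening mark in $(0,u]$.

On this event, consider edge processes started at or before time $0$. Their common displacement during $(s,t]$ lies in $[au,Vu]$. By Lemma 10, seen from the edge at time $t$, they all agree on $\Lambda_{at/2}$. They also all have an infected site in $[-2Vt,-at]$.

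The starting times and states are arbitrary. So the laws seen from the edge converge to a common limit, with error at most $Ce^{-ct}$ in $\|\cdot\|_{at/2}$. Under the limit, $[-2Vt,-at]$ contains an infected site with probability tending to $1$ as $t\to\infty$. Hence the limit is carried by $\mathcal X$. Let $\nu^e$ be its image under $\pi$. Lemma 4 gives the stated bound.

For local $f$, the map $\xi_0\mapsto Ef(\Xi_t)$ is continuous on $\mathcal X^e$. Indeed, almost surely some initially infected site has no recovery mark before time $t$, and then $f(\Xi_t)$ is determined by finitely many initial coordinates. So $\nu^e$ is invariant. Uniqueness follows from convergence. ∎

*Proof of Theorem 2(a).*

*Step 1: stationary increments.* Consider an edge process started at a break time $s\le k$. Let $D_k$ be its displacement during $(k,k+1]$, and let $D_k^*=\sup_{k\le t\le k+1}|r_t-r_k|$. These do not depend on $s$ or on the starting state. They form a stationary ergodic sequence, being functions of time shifts of the marks.

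After a break time, the edge lies between the minimum of the surviving core and the furthest site reached by arrows. So (6) and (18) give
$$P\big(D_0^*>2V(m+1)\big)\le Ce^{-cm}.$$

Let $D_k^{(m)}$ be the displacement during $(k,k+1]$ of the edge process from $(k-m,\omega_*)$, truncated to $[-m,m]$. It depends only on the marks in $(k-m,k+1]$. If $[k-m,k]$ contains a break time, it equals the truncation of $D_k$. Hence
$$\|D_k-D_k^{(m)}\|_{L^2}\le Ce^{-cm}. \tag{19}$$
In particular, $D_k$ is $\mathcal G_{k+1}$-measurable up to null sets.

*Step 2: law of large numbers.* The edge process from $(0,\omega)$ has increments $D_k$ from the first nonnegative break time onwards. By the tail bound on $D_0^*$, almost surely
$$r_t=\sum_{0\le k<\lfloor t\rfloor}D_k+O(\log t). \tag{20}$$
The ergodic theorem gives $r_t/t\to v:=ED_0$. With positive probability $0$ is a break time, and on that event (16) gives $r_t\ge at$ for all large integers $t$. So $v\ge a>0$.

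*Step 3: invariance principle.* By (19), the series
$$\psi_k=\sum_{j\ge k}E[D_j-v\mid\mathcal G_k]$$
converges in $L^2$. The variables $M_k=D_k-v+\psi_{k+1}-\psi_k$ are stationary, ergodic, square-integrable martingale differences, and
$$\sum_{0\le k<n}(D_k-v)=\sum_{0\le k<n}M_k+\psi_0-\psi_n .$$
By stationarity, $n^{-1/2}\max_{0\le k\le n}|\psi_k|\to0$ in probability. The invariance principle for such martingale differences [Bi, Theorem 18.3], together with (20), gives the functional limit with $\sigma^2=EM_0^2$.

*Step 4: $\sigma>0$.* Suppose that $\sigma=0$. Then for all $n$,
$$\psi_0=\sum_{0\le k<n}(D_k-v)+\psi_n .$$
Let $\mathcal H$ be generated by the marks after time $0$, and let $A\in\mathcal H$ be the event that $0$ is a break time. For $k\ge0$, the variable $1_AD_k$ is $\mathcal H$-measurable. By stationarity and martingale convergence, $\|\psi_n-E[\psi_n\mid\mathcal H]\|_{L^2}\to0$. So $1_A\psi_0$ is $\mathcal H$-measurable.

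But $\psi_0$ has mean zero and is independent of $\mathcal H$. Therefore
$$1_A\psi_0=E[1_A\psi_0\mid\mathcal H]=0 .$$
Since $P(A)>0$, independence gives $\psi_0=0$. Then $\psi_1=0$ too, and $D_0=v>0$ almost surely. This is impossible, because $D_0=0$ whenever $\{0,1\}\times(0,1]$ contains no mark. ∎

## 7. Complete convergence in all dimensions

*Proof of Theorem 3.* Take $(\lambda_0,\mu_0)=(\lambda,\mu)$. Then $Y=h(X)$ is a core process and $\eta_t=I_t$. Let $\bar Y^u$ be the core started at time $u$ with all sites infected, and put $\bar Y=\bar Y^0$. By attractiveness, $Y_t\le\bar Y_t\le\bar Y_t^u$ for $0\le u\le t$, and the law of $\bar Y_t$ decreases to a limit $\bar\nu$.

*Step 1: the set of possible sources is large.* Fix a site $x$. Let $B_s$ be the set of $y$ such that the closed start from $\{y\}$ at time $t-s$ infects $x$ at time $t$. This set is finite and independent of the marks before $t-s$. Its law does not depend on $t$.

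By (5), the closed start from $A$ at time $t-s$ infects $(x,t)$ if and only if $A\cap B_s\ne\emptyset$. In particular, the events
$$\{B_s\neq\emptyset\}=\{\bar Y^{t-s}_t(x)=2\}$$
decrease in $s$.

Given $B_s$, with probability at least $c^{|B_s|}$ the last mark in $(t-s-1,t-s]$ at every site of $B_s$ is a recovery. In that case $\bar Y^{t-s-1}_{t-s}$ lies below the closed start from the complement of $B_s$, so $B_{s+1}=\emptyset$. Hence, for every $N$,
$$c^NP(0<|B_s|\le N)\le P(B_s\ne\emptyset)-P(B_{s+1}\neq\emptyset)\longrightarrow0\qquad(s\to\infty). \tag{21}$$

*Step 2: coupling with $\bar Y$.* If $\bar Y_t(x)=2$ and $Y_t(x)\ne2$, then $B_s\neq\emptyset$ and $\eta_{t-s}\cap B_s=\emptyset$. By independence and (14),
$$\limsup_{t\to\infty}P\big(\tau=\infty,\ \bar Y_t(x)=2\neq Y_t(x)\big)\le P(0<|B_s|\le N)+Ce^{-cN}.$$
Let $s\to\infty$ and then $N\to\infty$. By (21), the left side is zero.

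If $x$ is uninfected in both processes and has had an opening mark, its two levels agree by (G). Hence
$$P\big(\tau=\infty,\ Y_t(x)\ne\bar Y_t(x)\big)\to0 .$$

For fixed $u$, the variables $\bar Y_t(x)\le\bar Y_t^u(x)$ have the same limit law. So they agree with probability tending to $1$. Also, $\bar Y^u$ is independent of $\{\tau>u\}$. Letting $t\to\infty$ and then $u\to\infty$ gives
$$P(Y_t\in\cdot\,,\ \tau=\infty)\Rightarrow P(\tau=\infty)\,\bar\nu .$$
After extinction, the levels are independent two-state chains with rate $p\mu$ upwards and rate $(1-p)\mu$ downwards. Therefore
$$\mathrm{Law}(Y_t)\Rightarrow P(\tau<\infty)\,\bar\gamma^{\otimes\mathbb Z^d}+P(\tau=\infty)\,\bar\nu . \tag{22}$$

*Step 3: return to $\xi$.* By the proof of Lemma 4, the law of $Y_t$ is the image of the law of $\xi_t$ under the sitewise kernel
$$\mathsf R\mapsto\delta_0,\qquad\mathsf S\mapsto\bar\gamma,\qquad\mathsf I\mapsto\delta_2 .$$
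This $3\times3$ matrix is invertible. So each finite-dimensional marginal of $\xi_t$ is a fixed linear function of the corresponding marginal of $Y_t$.

The all-infected start therefore has a weak limit $\nu$, whose image is $\bar\nu$. The image of $\delta_{\mathsf S}$ is $\bar\gamma^{\otimes\mathbb Z^d}$. So (22) implies (1). As in Section 5, $\nu$ is invariant, translation invariant, and different from $\delta_{\mathsf S}$. ∎
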